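\documentclass[12pt]{article}
\usepackage{fullpage,palatino,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cin}{\mathcal{C}_{\mathrm{in}}}
\newcommand{\cout}{\mathcal{C}_{\mathrm{out}}}
\newcommand{\weight}{\mathsf{weight}}
\newcommand{\Had}{\mathsf{Had}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Low-Rate Concatenated Codes Approach\\ the Gilbert--Varshamov Bound\\ with Sublinear Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

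\begin{abstract}
The \emph{Gilbert--Varshamov} (GV) bound guarantees binary codes of rate $\eps^2$ and relative distance $\frac12-O(\eps)$. Doron, Mosheiff and Wootters reached these parameters by concatenating a random linear outer code with a single inner code. Their aim was derandomization, and they noted that no construction of length $N$ from $o(N)$ random bits was known.

We give such a construction. For fixed $\eps$, we obtain concatenated codes of rate $\eps^2$ and relative distance $\frac12-2\eps$, in polynomial time, from $N^{1-\eps/10}$ random bits. The outer code is a linear subcode of a Reed--Solomon code over a prime field, and the inner code is deterministic. The resulting binary code is not $\F_2$-linear in general.

For linear codes, we show that an \emph{explicit} outer code and a single random linear inner code attain the GV bound at every rate. This second construction uses a linear number of random bits.
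\end{abstract}

\section{Introduction}\label{sec:intro}

A binary \emph{code} of length $N$ is a set $\cC\subseteq\{0,1\}^N$. Its \emph{rate} is $\frac1N\log_2|\cC|$, and its \emph{relative distance} is the smallest fraction of coordinates on which two distinct codewords differ. By the Gilbert--Varshamov (GV) bound, there are codes of rate $\Omega(\eps^2)$ and relative distance $\frac12-O(\eps)$. Following Doron, Mosheiff and Wootters \cite{DMW24}, we say that low-rate codes \emph{approach the GV bound} if they have these parameters, with absolute implied constants, for arbitrarily small $\eps$ and as $N\to\infty$.

It is open whether such codes can be constructed in deterministic polynomial time. The explicit codes of Ta-Shma \cite{T17} have rate $\eps^{2+o(1)}$. Random codes do approach the GV bound, and classical ensembles need only $O(N)$ random bits.

\paragraph{Concatenated Codes, and Our Question.}
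Given an outer code $\cout\subseteq\F_q^n$ and an injective inner encoding $\cin\colon\F_q\to\{0,1\}^{n_0}$, the concatenated code $\cout\circ\cin$ consists of the words $(\cin(x_1),\ldots,\cin(x_n))$ with $x\in\cout$. The main theorem of \cite[Theorem 4.2]{DMW24} says that if $\cout$ and $\cin$ are random linear codes of rate $\eps$, and $q\ge2^{\Omega(\eps^{-3})}$, then $\cout\circ\cin$ likely has relative distance $\frac12-O(\eps)$.

That theorem saves no randomness, since the outer code is random. The authors proposed conditions on $\cout$ in the hope of meeting them explicitly, and they singled out the following intermediate goal \cite[Section 1.1]{DMW24}.

\begin{question}\label{q:main}
Can codes of length $N$ that approach the GV bound be constructed efficiently from $o(N)$ random bits?
\end{question}

The usual proof cannot give this. It takes a union bound over $2^{\Omega(N)}$ messages, whereas with $o(N)$ random bits every nonempty event has probability $2^{-o(N)}$.

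\paragraph{Our Contributions.}
\begin{enumerate}
\item \textbf{Sublinear randomness.} We answer Question~\ref{q:main} positively, with the same inner and outer rates as in \cite{DMW24}.

\begin{theorem}[Informal; Theorem~\ref{thm:main}]\label{thm:intro}
Fix $\eps=2^{-b}\le\frac18$. There are concatenated codes $\cout\circ\cin$ of length $N\to\infty$ and rate at least $\eps^2$ that have relative distance at least $\frac12-2\eps$ with high probability. They are constructed and encoded in polynomial time. The inner code is deterministic, and the outer code is linear and is sampled from $N^{1-\eps/10}$ random bits.
\end{theorem}

To our knowledge, this is the first polynomial-time construction of binary codes, linear or not, that approaches the GV bound with $o(N)$ random bits for every fixed $\eps$. A good outer code can also be found deterministically in time $2^{N^{1-\eps/10}}$.

\item \textbf{An explicit outer code in the linear setting.} Over large alphabets of characteristic two, the outer code needs no randomness at all.

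\begin{theorem}[Informal; Theorem~\ref{thm:linear}]\label{thm:intro-linear}
For every $\delta\in(0,\frac12)$ and every rate below the GV rate $1-h_2(\delta)$, a Gabidulin code of length $n=\Theta(\log q)$ concatenated with a single random linear inner code attains that rate and, with high probability, relative distance $\delta$.
\end{theorem}
\end{enumerate}

\begin{remark}[What remains open]
Ideally one would have a deterministic polynomial-time construction of linear codes on the GV curve, and we do not achieve this. In Theorem~\ref{thm:intro} the outer alphabet has odd prime size, so the binary code is not $\F_2$-linear in general. Also, the constant $2$ in the distance is larger than the GV constant $\sqrt{(\ln2)/2}\approx0.59$. Theorem~\ref{thm:intro-linear} has neither defect, but its inner code uses $\Theta(N)$ random bits. Question~\ref{q:main} remains open for binary \emph{linear} codes; see Remark~\ref{rem:char2}.
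\end{remark}

\subsection{Related Work}

\paragraph{Concatenated Codes on the GV Bound.}
Thommesen \cite{Tho83} reached the GV bound with a Reed--Solomon outer code and an independent inner code in each coordinate. Barg, Justesen and Thommesen \cite{BJT01} analyzed a random outer code with a fixed inner code. After \cite{DMW24}, Maeda and Kondo \cite{MK26} obtained the leading GV constant at low rates with a single inner code, using random subcodes of randomly scaled algebraic-geometric codes. Their codes are linear, and their seed has length $O(\eps N)$, which is linear in $N$ for fixed $\eps$.

\paragraph{Deterministic Constructions.}
Hsieh, Mohanty and Zhang \cite{HMZ26} gave a simpler explicit construction of rate $\eps^{2+o(1)}$. Yuan and Zhu \cite{YZ26} construct linear codes meeting the GV bound at every rate in deterministic time $2^{O(N/\sqrt{\log N})}$. Our deterministic variant is faster, but it gives up linearity and a constant factor in the rate.

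\paragraph{Interpolation with Hidden Derivatives.}
Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26} introduced an interpolation method that list decodes Reed--Solomon codes over prime fields up to capacity; see also Harsha, Kumar and Saptharishi \cite{HKS26}. Jeronimo \cite{Jer26} optimized the method and treated list recovery from input lists of bounded size. The method finds a differential equation satisfied by all nearby codewords, and solves it as in Kopparty's work \cite{Kop15}. Section~\ref{sec:count} is an adaptation of this method, with multiplicities that depend on the symbol as in Koetter and Vardy \cite{KV03}. We need input lists almost as large as the field, with the exact exponent, so we give a full proof.

\subsection{Technical Overview}

We measure a word over $\F_p$ by the Shannon entropy of its distribution of symbols.

\paragraph{Section~\ref{sec:count}: Few polynomials have low entropy.}
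The full-length Reed--Solomon code of rate $R$ over $\F_p$ has $p^{Rp}$ codewords. We show that at most $\exp(p^{1-\kappa+o(1)})$ of them have entropy below $(1-R-\kappa)\ln p$. This step uses no randomness.

\paragraph{Section~\ref{sec:outer}: Removing them.}
A union bound is now needed only over these exceptional codewords. The multiples of a random polynomial of degree $p^{1-\kappa+o(1)}$ avoid all the nonzero ones, and they form our outer code.

\paragraph{Section~\ref{sec:inner}: From entropy to distance.}
Since the outer code is linear, we control the \emph{difference} of any two outer codewords. We therefore need a binary inner code whose distances are bounded below by a function of the difference in $\F_p$. We hash each symbol several times into $1/\eps$ intervals and apply the Hadamard code. Two symbols collide only if a multiple of their difference is small, and this bound overestimates the collision probability only by a factor of about two.

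\paragraph{Section~\ref{sec:linear}: Linear inner codes.}
This section is independent of the others. It follows Thommesen's argument, with the rank of an outer codeword in place of its Hamming weight.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\log$ for the base-two logarithm, $h_2$ for the binary entropy function, and $\Delta$ for Hamming distance. The rate of $\cin\colon\F_q\to\{0,1\}^{n_0}$ is $(\log q)/n_0$. The code $\cout\circ\cin$ has length $N=nn_0$, and its rate is the product of the two rates. Throughout, $p$ is a prime.

\begin{definition}[Empirical entropy]
For $x\in\F_q^n$, let $\mu_x(s)$ be the fraction of coordinates of $x$ equal to $s$, and let
\[
H(x)=\sum_{s\,:\,\mu_x(s)>0}\mu_x(s)\ln\frac1{\mu_x(s)}.
\]
For $g\in\F_q[X]$, we write $\mu_g$ and $H(g)$ for these quantities applied to $(g(\alpha))_{\alpha\in\F_q}$.
\end{definition}

\paragraph{Hasse Derivatives.}
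The Hasse derivatives of $g$ are defined by $g(X+T)=\sum_jg^{[j]}(X)T^j$. The definition gives two identities. If $g=s+(X-\alpha)u$ for constants $s,\alpha$, then
\begin{equation}\label{eq:leibniz}
g^{[j]}=u^{[j-1]}+(X-\alpha)u^{[j]}\qquad(j\ge1).
\end{equation}
If $g(\xi+T)=\sum_ia_iT^i$, then
\begin{equation}\label{eq:taylor}
g^{[j]}(\xi+T)=\sum_{i\ge0}\binom{i+j}{j}a_{i+j}T^i.
\end{equation}
For $Q\in\F_p[X,Y_0,\ldots,Y_B]$ we put $Q[g]=Q(X,g,g^{[1]},\ldots,g^{[B]})\in\F_p[X]$. The \emph{$Y$-degree} of $Q$ is its total degree in $Y_0,\ldots,Y_B$.

\paragraph{Partitions.}
Let $P(W)$ be the number of sequences $(e_1,e_2,\ldots)$ of nonnegative integers with $\sum_jje_j\le W$. Equivalently, $P(W)$ counts the partitions of the integers $0,1,\ldots,W$. We use the Hardy--Ramanujan formula \cite{HR18}: the number of partitions of $w$ is asymptotic to $e^{a\sqrt w}/(4\sqrt3\,w)$, where $a=\pi\sqrt{2/3}$. The second item below is a weak form of a theorem of Erd\H{o}s and Lehner \cite{EL41}.

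\begin{lemma}\label{lem:partitions}
There is an absolute constant $C_0\ge1$ such that the following holds for all large integers $W$. Let $c=\sqrt{6W}/\pi$ and $B=\lceil c\ln(8C_0c)\rceil$.
\begin{enumerate}
\item For every integer $x\ge-W/2$, we have $P(W+x)\le C_0e^{x/c}P(W)$.
\item The set $\cE$ of vectors $(e_1,\ldots,e_B)$ of nonnegative integers with $\sum_jje_j\le W$ and $\sum_je_j\le B$ has size at least $P(W)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing the Hardy--Ramanujan formula gives $P(W)=\Theta(e^{a\sqrt W}/\sqrt W)$. By concavity, $a\sqrt{W+x}\le a\sqrt W+x/c$. Together with $W+x\ge W/2$, this proves the first item.

Of the partitions counted by $P(W)$, at most $\sum_{B<j\le W}P(W-j)$ have a part larger than $B$. By the first item, the terms with $j\le W/2$ sum to at most $C_0ce^{-B/c}P(W)\le P(W)/8$. The other terms sum to at most $WC_0e^{-\lfloor W/2\rfloor/c}P(W)$, which is also at most $P(W)/8$ for large $W$. So at most $P(W)/4$ partitions have a part larger than $B$. By transposing Young diagrams, at most $P(W)/4$ have more than $B$ parts. All remaining partitions belong to $\cE$.
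\end{proof}

\section{A Useful Count of Low-Entropy Polynomials}\label{sec:count}

In this section we bound the number of Reed--Solomon codewords that the outer code must avoid.

\begin{theorem}\label{thm:count}
There is an absolute constant $C_1$ such that the following holds. Fix $\kappa\in(0,1)$, let $p$ be a sufficiently large prime, and let $0\le D<p$. Let $\cB$ be the set of $g\in\F_p[X]$ with $\deg g\le D$ and
\[
H(g)\le\Big(1-\frac Dp\Big)(1-\kappa)\ln p-C_1.
\]
Then $|\cB|\le\exp(3p^{1-\kappa}\ln^2p)$, and $\cB$ can be listed in time $\exp(O(p^{1-\kappa}\ln^2p))$.
\end{theorem}

\begin{remark}[The characteristic matters]\label{rem:char2}
The theorem fails over $\F_q$ when $q=r^2$ is an even power of two. Fix $R<\frac12$, and consider the polynomials $\sum_{0\le i,j<\lfloor Rr\rfloor}a_{ij}X^{i+jr}$ with $a_{ji}=a_{ij}^r$. There are $q^{\Omega(q)}$ of them, and they have degree below $Rq$. They take values in $\F_r$, so their entropy is at most $\frac12\ln q$. This is why our argument does not give $\F_2$-linear codes.
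\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $W=\lfloor\pi^2p^{2-2\kappa}/6\rfloor$, take $c$, $B$ and $\cE$ from Lemma~\ref{lem:partitions}, and let $L=\lceil c\rceil$. For large $p$,
\begin{equation}\label{eq:params}
\tfrac12p^{1-\kappa}\le c\le p^{1-\kappa}\qquad\text{and}\qquad 2L+B<p.
\end{equation}
Call a vector $m=(m_s)_{s\in\F_p}$ of nonnegative integers \emph{admissible} if
\[
\sum_{s\,:\,m_s>0}e^{m_s/c}\le\frac c{4C_0}.
\]
We use two claims, which are proved afterwards.

\begin{claim}\label{cl:interpolate}
For every admissible $m$ there is a nonzero $Q_m\in\F_p[X,Y_0,\ldots,Y_B]$, of $X$-degree less than $pL$ and $Y$-degree at most $L+B$, such that $(X-\alpha)^{m_{g(\alpha)}}$ divides $Q_m[g]$ for all $g\in\F_p[X]$ and all $\alpha\in\F_p$.
\end{claim}

\begin{claim}\label{cl:solutions}
If $Q\ne0$ has $X$-degree less than $pL$ and $Y$-degree $d\le L+B$, then at most $d\cdot p^{2B+4}$ polynomials $g\in\F_p[X]$ of degree at most $D$ satisfy $Q[g]=0$.
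\end{claim}

Fix $g\in\cB$ and write $\mu=\mu_g$. Put $m_s=0$ if $\mu(s)=0$, and otherwise
\[
m_s=\max\Big\{0,\Big\lfloor c\ln\frac{c\,\mu(s)}{4C_0}\Big\rfloor\Big\}.
\]
If $m_s>0$ then $e^{m_s/c}\le c\mu(s)/(4C_0)$, so $m$ is admissible. We compare the number of zeros of $Q_m[g]$ with its degree. For the zeros,
\begin{align*}
\frac1p\sum_{\alpha\in\F_p}m_{g(\alpha)}=\sum_s\mu(s)m_s
&\ge c\big(\ln c-H(g)-\ln(4C_0)\big)-1\\
&\ge c\Big(\frac Dp\ln c+C_1-\ln(8C_0)\Big)-1.
\end{align*}
The last step uses $H(g)\le(1-D/p)\ln c+\ln2-C_1$, which follows from \eqref{eq:params}. For the degree,
\[
\frac1p\deg Q_m[g]<L+(L+B)\frac Dp\le c\Big(\frac Dp\ln c+\ln(8C_0)+2\Big)+3.
\]
Take $C_1=2\ln(8C_0)+3$. For large $p$, the number of zeros, counted with multiplicity, then exceeds the degree. Hence $Q_m[g]=0$.

An admissible vector has at most $L$ nonzero entries, each at most $c\ln c<p$. So there are at most $p^{2L}$ admissible vectors, and Claim~\ref{cl:solutions} gives
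\[
|\cB|\le p^{2L+2B+5}=\exp\big((2+o(1))\,c\ln c\ln p\big)\le\exp(3p^{1-\kappa}\ln^2p).
\]

The proofs of the claims are algorithmic. For each admissible $m$, we find $Q_m$ by writing down and solving a linear system, in time $p^{O(B)}$. We list the candidate solutions of $Q_m[g]=0$ by trying all the initial data in the proof of Claim~\ref{cl:solutions}, again in time $p^{O(B)}$. We keep the candidates that belong to $\cB$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:interpolate}]
We look for $Q$ in the span of the monomials
\[
X^iY_0^{e_0}Y_1^{e_1}\cdots Y_B^{e_B},\qquad 0\le i<pL,\quad 0\le e_0<L,\quad(e_1,\ldots,e_B)\in\cE.
\]
These satisfy the degree bounds, and there are at least $pc^2P(W)/2$ of them.

Let $T,G_1,\ldots,G_{B+1}$ be new variables. For every $\alpha,s\in\F_p$ with $m_s>0$, we require
\begin{equation}\label{eq:constraint}
Q(\alpha+T,\ s+TG_1,\ G_1+TG_2,\ \ldots,\ G_B+TG_{B+1})\equiv0\pmod{T^{m_s}}.
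\end{equation}
This is a homogeneous linear system in the coefficients of $Q$. To count its equations, give $Y_j$ and $G_j$ weight $j$, and give $X$ and $T$ weight $0$. Each monomial of $Q$ has weight at most $W$. In the substitution, each factor $Y_j$ either keeps its weight, or gains one unit of weight together with a factor $T$. So the coefficient of $T^i$ on the left of \eqref{eq:constraint} involves only $G$-monomials of weight at most $W+i$. By Lemma~\ref{lem:partitions}, the number of equations for the pair $(\alpha,s)$ is at most
\[
\sum_{i=0}^{m_s-1}P(W+i)\le C_0P(W)\sum_{i=0}^{m_s-1}e^{i/c}\le C_0P(W)\cdot c\,e^{m_s/c}.
\]
Summing over $\alpha$ and $s$ and using admissibility, there are at most $pc^2P(W)/4$ equations. This is fewer than the number of unknowns, so a nonzero solution $Q_m$ exists.

Now suppose $g(\alpha)=s$ with $m_s>0$, and write $g=s+(X-\alpha)u$. Substitute $T=X-\alpha$ and $G_j=u^{[j-1]}$ in \eqref{eq:constraint}. By \eqref{eq:leibniz}, the left side becomes $Q_m[g]$, which is therefore divisible by $(X-\alpha)^{m_s}$.
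\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:solutions}]
We follow \cite{Kop15} and use induction on $d$. If $d=0$, there are no solutions. Otherwise, let $j$ be the largest index such that $Y_j$ occurs in $Q$, and let $Q'=\partial Q/\partial Y_j$. Since $d<p$, we have $Q'\ne0$. By induction, at most $(d-1)p^{2B+4}$ polynomials $g$ of degree at most $D$ satisfy $Q'[g]=0$.

Consider a solution $g$ with $Q'[g]\ne0$. By \eqref{eq:params}, the degree of $Q'[g]$ is less than $pL+(L+B)D<p^2$. So there is $\xi\in\F_{p^2}$ with $Q'[g](\xi)\ne0$. Write $g(\xi+T)=\sum_{i\le D}a_iT^i$, with $a_i=0$ for $i>D$. By \eqref{eq:taylor}, for $i\ge1$ the coefficient of $T^i$ in $Q[g](\xi+T)$ has the form
\[
\binom{i+j}{j}\,Q'(\xi,a_0,\ldots,a_j)\,a_{i+j}+F_i(\xi,a_0,\ldots,a_{i+j-1}),
\]
where the polynomial $F_i$ depends only on $Q$ and $i$. This coefficient is zero. We have $Q'(\xi,a_0,\ldots,a_j)=Q'[g](\xi)\ne0$, and the binomial coefficient is nonzero in $\F_p$ whenever $i+j\le D<p$. Hence the initial data $(\xi,a_0,\ldots,a_j)\in\F_{p^2}^{j+2}$ determine $a_{j+1},\ldots,a_D$ in turn, and so they determine $g$. There are at most $p^{2B+4}$ choices of initial data, which completes the induction.
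\end{proof}

\section{Most Low-Degree Multipliers Work Well}\label{sec:outer}

We now construct the outer code. For a nonzero $v\in\F_p[X]$, let
\[
\cC_{v,k}=\big\{(v(\alpha)f(\alpha))_{\alpha\in\F_p}\ :\ f\in\F_p[X],\ \deg f<k\big\}.
\]
When $k+\deg v\le p$, this is a linear code of length $p$ and dimension $k$.

\begin{theorem}\label{thm:outer}
Fix $R,\kappa\in(0,1)$ and let $p$ be a sufficiently large prime. Put $k=\lceil Rp\rceil$, $\ell=\lfloor\log p\rfloor$ and $t=\lceil p^{1-\kappa}\ln^2p\rceil$. Let $v$ be monic of degree $t$, with its other coefficients independent and uniform in $\{0,\ldots,2^\ell-1\}$. With probability at least $1-e^{-t}$, every nonzero $x\in\cC_{v,k}$ satisfies
\[
H(x)\ge(1-R-\kappa)\ln p.
\]
Such a $v$ can also be found deterministically in time $\exp(O(p^{1-\kappa}\ln^3p))$.
\end{theorem}

\begin{remark}[The term $1-R$ is optimal]
Every linear code of dimension $k$ in $\F_p^n$ has a nonzero codeword with at least $k-1$ zeros. The entropy of that codeword is at most $(1-\frac{k-1}n)\ln p+\ln2$.
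\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Apply Theorem~\ref{thm:count} with $D=k+t-1$, so that $|\cB|\le e^{3t}$. As $p\to\infty$ we have $D/p\to R$, and $(1-R)(1-\kappa)>1-R-\kappa$. So for large $p$, every $g\notin\cB$ of degree at most $D$ has $H(g)\ge(1-R-\kappa)\ln p$. It therefore suffices that $v$ divides no nonzero member of $\cB$.

Fix a nonzero $g\in\cB$. A monic divisor of $g$ of degree $t$ is specified by choosing $t$ of the roots of $g$, listed with multiplicity in an algebraic closure. There are thus at most $\binom Dt\le p^t/t!$ such divisors. Each equals $v$ with probability at most $2^{-\ell t}\le(2/p)^t$. By a union bound, the failure probability is at most $e^{3t}2^t/t!$, which is at most $e^{-t}$ for large $t$.

For the deterministic algorithm, list $\cB$ and try all $2^{\ell t}$ choices of $v$.
\end{proof}

\section{A Shannon-Entropy Sufficient Condition for $\cout$}\label{sec:inner}

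Next we give one inner code that works with every linear outer code whose nonzero codewords have high entropy. The idea of asking for a spread-out distribution of symbols comes from \cite[Section 6]{DMW24}.

\begin{theorem}\label{thm:inner}
Fix $\eps=2^{-b}$ for an integer $b\ge3$, let $p$ be a sufficiently large prime, and let $n_0=\lfloor\log p\rfloor/\eps$. One can construct, in deterministic time $\poly(p)$, an injective map $\cin\colon\F_p\to\{0,1\}^{n_0}$ with the following property. Let $\gamma\in[0,1]$, and let $\cout\subseteq\F_p^n$ be a linear code in which every nonzero codeword $x$ has $H(x)\ge(1-\gamma)\ln p$. Then $\cout\circ\cin$ has relative distance at least
\[
\frac12-\frac\gamma2-\frac\eps{\ln2}-O\Big(\frac1{\log p}\Big).
\]
\end{theorem}

\begin{remark}[Why not min-entropy?]
The condition in \cite[Theorem 6.2]{DMW24} concerns $\F_2$-linear codes of rate $\eps$ over $\F_{2^{k_0}}$, with $\eps k_0\to\infty$ as $\eps\to0$. It asks that each $\mu_x$, for $x\ne0$, be $O(\eps)$-close in total variation to a distribution with min-entropy at least $(1-C\eps)k_0$, for a constant $C$. No code satisfies this for small $\eps$. Indeed, fix an $\F_2$-subspace $S$ of the alphabet of codimension $\lceil(C+1)\eps k_0\rceil$. By counting linear constraints, some nonzero codeword has a $\frac1{C+1}-o(1)$ fraction of its symbols in $S$. But a distribution with the stated min-entropy gives $S$ mass at most $2^{-\eps k_0}=o(1)$.
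\end{remark}

The inner code combines two standard tools: multiplicative hashing, analyzed through differences as in \cite{DHKP97}, and the Hadamard code.

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Let $M=1/\eps$ and $\ell=\lfloor\log p\rfloor$. View elements of $\F_p$ as integers in $\{0,\ldots,p-1\}$, and let $\tau(y)=\lfloor My/p\rfloor$. Let $\Had\colon\{0,\ldots,M-1\}\to\{0,1\}^M$ be the Hadamard code, whose distinct codewords are at distance exactly $M/2$. For $u_1,\ldots,u_\ell\in\F_p$, chosen below, define
\[
\cin(y)=\big(\Had(\tau(u_1y)),\ldots,\Had(\tau(u_\ell y))\big).
\]
Let $I\subseteq\F_p$ consist of the residues of the integers of absolute value less than $\eps p$. Its density $\beta=|I|/p$ is at most $2\eps+1/p\le\frac13$. For $s\in\F_p$, put
\[
A(s)=|\{j\in\{1,\ldots,\ell\}:u_js\in I\}|.
\]
If $\tau(u_jy)=\tau(u_jy')$, then $u_j(y-y')\in I$. Hence, for all $y,y'\in\F_p$,
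\begin{equation}\label{eq:inner-distance}
\frac{\Delta(\cin(y),\cin(y'))}{n_0}\ge\frac12-\frac{A(y-y')}{2\ell}.
\end{equation}

\paragraph{Choosing the multipliers.} Consider
\[
\Phi=\sum_{s\ne0}\Big(\frac{2^{A(s)}}{2p(1+\beta)^\ell}+\mathbf 1[A(s)=\ell]\Big).
\]
If the $u_j$ are independent and uniform, then for $s\ne0$ the variable $A(s)$ is binomial with parameters $\ell$ and $\beta$. So $\E[\Phi]\le\frac12+p\,3^{-\ell}<1$ for large $p$. Given $u_1,\ldots,u_j$, let $A_j(s)$ count the indices $i\le j$ with $u_is\in I$. The conditional expectation of $\Phi$ is
\[
\sum_{s\ne0}\Big(\frac{2^{A_j(s)}}{2p(1+\beta)^j}+\mathbf 1[A_j(s)=j]\,\beta^{\ell-j}\Big),
\]
which can be computed in time $\poly(p)$. Choose each $u_j$ in turn to minimize it. We end with $\Phi<1$. In particular $A(s)<\ell$ for all $s\ne0$, so $\cin$ is injective by \eqref{eq:inner-distance}. Since also $2^{A(0)}=2^\ell\le p$, we have
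\begin{equation}\label{eq:mgf}
\sum_{s\in\F_p}2^{A(s)}\le3p(1+\beta)^\ell\le3p\,e^{\beta\ell}.
\end{equation}

\paragraph{Bounding the distance.}
Let $x\ne x'$ be outer codewords, and let $\mu=\mu_{x-x'}$. By Jensen's inequality and \eqref{eq:mgf},
\[
\ln2\cdot\E_{s\sim\mu}[A(s)]+H(x-x')=\E_{s\sim\mu}\Big[\ln\frac{2^{A(s)}}{\mu(s)}\Big]\le\ln(3p)+\beta\ell.
\]
The word $x-x'$ is a nonzero codeword, so $H(x-x')\ge(1-\gamma)\ln p$. Therefore
\[
\frac1\ell\E_{s\sim\mu}[A(s)]\le\frac{\gamma\ln p+\ln3}{\ell\ln2}+\frac\beta{\ln2}\le\gamma+\frac{2\eps}{\ln2}+O\Big(\frac1{\log p}\Big).
\]
Averaging \eqref{eq:inner-distance} over the $n$ outer coordinates finishes the proof.
\end{proof}

Our main theorem follows by combining the two constructions.

\begin{theorem}\label{thm:main}
Fix $\eps=2^{-b}$ for an integer $b\ge3$. Let $p$ be a sufficiently large prime and let $N=p\lfloor\log p\rfloor/\eps$. In time $\poly(N)$ one can construct
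\begin{itemize}
\item an inner code $\cin$ on $\F_p$ of rate at least $\eps$, deterministically, and
\item a generator matrix of a linear code $\cout\subseteq\F_p^p$ of rate at least $\eps$, from at most $N^{1-\eps/10}$ random bits,
\end{itemize}
such that $\cout\circ\cin\subseteq\{0,1\}^N$ has rate at least $\eps^2$ and, with probability at least $1-\exp(-N^{1-\eps/9})$, relative distance at least $\frac12-2\eps$. An outer code achieving this distance can also be found deterministically in time $2^{N^{1-\eps/10}}$.
\end{theorem}

\begin{remark}[Other parameters]
Rounding an arbitrary small $\eps$ to a power of two changes only the constants. By the prime number theorem, the ratio of consecutive lengths $N$ above tends to one. So padding with zeros gives all large lengths, at a loss of $o(1)$ in rate and distance.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cin$ from Theorem~\ref{thm:inner}. Take $\cout=\cC_{v,k}$ from Theorem~\ref{thm:outer}, with $R=\eps$ and $\kappa=\eps/9$. Both rates are at least $\eps$. The number of random bits is $t\ell=O(p^{1-\eps/9}\ln^3p)$, which is at most $N^{1-\eps/10}$ for large $p$. The same estimate gives the deterministic running time. For large $p$ we also have $N\le p\ln^2p$, so $t\ge N^{1-\eps/9}$.

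With probability at least $1-e^{-t}$, the hypothesis of Theorem~\ref{thm:inner} holds with $\gamma=10\eps/9$. The relative distance is then at least
\[
\frac12-\Big(\frac59+\frac1{\ln2}\Big)\eps-O\Big(\frac1{\log p}\Big).
\]
Since $\frac59+\frac1{\ln2}<1.999$, this is at least $\frac12-2\eps$ for large $p$.
\end{proof}

\section{An Explicit $\cout$ for Linear Inner Codes}\label{sec:linear}

We return to the setting of \cite{DMW24}, where $q=2^{k_0}$ and the inner code is random and linear. Let $1\le k\le n\le k_0$, and fix $\alpha_1,\ldots,\alpha_n\in\F_q$ that are linearly independent over $\F_2$. The \emph{Gabidulin code} \cite{Gab85} consists of the words $(f(\alpha_1),\ldots,f(\alpha_n))$, where $f=\sum_{i<k}f_iX^{2^i}$ with $f_i\in\F_q$. It is $\F_q$-linear of dimension $k$.

\begin{theorem}\label{thm:linear}
Let $\delta\in(0,\frac12)$ and $r_0=1+\log(1-\delta)$. Suppose that $k_0<n_0$ and $n\le k_0-r_0n_0-1$. Let $\cout$ be the Gabidulin code above, and let $\cin\colon\F_q\to\F_2^{n_0}$ be a uniformly random injective $\F_2$-linear map. Put $N=nn_0$ and $K=kk_0$. Then the linear code $\cout\circ\cin$, of dimension $K$, has relative distance greater than $\delta$ except with probability at most
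\[
4\cdot2^{K-(1-h_2(\delta))N}.
\]
\end{theorem}

\begin{remark}[Every rate is covered]
We have $1-h_2(\delta)\le r_0<1$. Fix any inner rate $r\in(r_0,1)$, and take $n=\lfloor k_0-r_0n_0-1\rfloor=\Theta(\log q)$. The choice of $k$ then gives any total rate below $1-h_2(\delta)$, up to $o(1)$, with failure probability $2^{-\Omega(N)}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
A uniformly random linear map $\F_q\to\F_2^{n_0}$ is injective with probability at least $1-2^{k_0-n_0}\ge\frac12$. So it suffices to prove half the stated bound for such a map. Its coordinates $\lambda_1,\ldots,\lambda_{n_0}$ are independent uniform linear functionals.

For a nonzero message $f$, let $V_f=\{y\in\F_2^n:f(\sum_iy_i\alpha_i)=0\}$. This is a subspace, since $f$ is $\F_2$-linear. Its dimension is less than $k$, since $f$ has at most $2^{k-1}$ roots.

We first count the messages with $\dim V_f=d$. There are at most $2^{dn}$ subspaces $V\subseteq\F_2^n$ of dimension $d$. For each of them, the condition $V\subseteq V_f$ consists of $d$ linear equations over $\F_q$ in the coefficients of $f$. These equations are independent, because no nonzero $\sum_{i<d}f_iX^{2^i}$ has $2^d$ roots. So there are at most $2^{dn}q^{k-d}$ such messages.

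Fix one of them. The $n_0$ vectors $(\lambda_j(f(\alpha_i)))_{i\le n}$ are independent and uniform in $V_f^\perp$, and together they form the binary codeword $w$. Each of them has $n-d$ coordinates that are independent uniform bits. Let $\theta=\delta/(1-\delta)<1$, so that $(1+\theta)/2=2^{-r_0}$. By Markov's inequality,
\[
\Pr[\weight(w)\le\delta N]\le\theta^{-\delta N}\,\E\big[\theta^{\weight(w)}\big]\le\theta^{-\delta N}2^{-r_0(n-d)n_0}=2^{-(1-h_2(\delta))N+r_0dn_0}.
\]
Summing over all nonzero messages, the failure probability is at most
\[
2^{K-(1-h_2(\delta))N}\sum_{d\ge0}2^{d(n-k_0+r_0n_0)}\le2\cdot2^{K-(1-h_2(\delta))N}.\qedhere
\]
\end{proof}

\end{document}
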